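# Relaxation of solutions to bosonic master equations: A Freidlin–Wentzell approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lindblad equations for finitely many bosonic modes with polynomial coefficients. Assuming that every mode loses photons and that the dissipation is confining, we prove that there is exactly one stationary state, and that the mean values of unbounded observables converge exponentially fast. If $\Omega$ is the scale of the photon number, the relaxation time is at most $e^{K\Omega}$, even at zero temperature. Its exponential growth rate is bounded above by a constant multiple of the Freidlin–Wentzell barrier of the mean-field equation. Under the usual finiteness condition on the limit set, it is also bounded below by such a multiple. Thus relaxation is exponentially slow precisely when the classical barrier is positive. No detailed balance, irreducibility or hyperbolicity is assumed.

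## 1. Introduction

We ask whether, and how fast, a nonlinear open quantum system reaches equilibrium. We answer by comparing its master equation with a classical differential equation perturbed by small noise.

### 1.1. Bosonic master equations

Let $a_1,\dots,a_n$ be the annihilation operators on $\mathfrak h=\ell^2(\mathbb Z_+^n)$, and let $N=\sum_j a_j^\dagger a_j$. We consider
$$\frac{d}{dt}\rho_t=G\rho_t+\rho_tG^*+\sum_kL_k\rho_tL_k^*,\qquad G=-iH-\frac12\sum_kL_k^*L_k, \tag{1.1}$$
where
$$H=\Omega\,h(\Omega^{-1/2}a,\Omega^{-1/2}a^\dagger),\qquad L_k=\Omega^{1/2}\ell_k(\Omega^{-1/2}a,\Omega^{-1/2}a^\dagger).$$
Here $h,\ell_1,\ell_2,\dots$ are finitely many fixed polynomials in noncommuting variables, $h$ is formally self-adjoint, and $\Omega\ge1$ is the scale of the photon number. The generator in the Heisenberg picture is $\mathcal L(A)=G^*A+AG+\sum_kL_k^*AL_k$.

**Example 1.** The driven-dissipative Bose–Hubbard model is given by $L_j=\sqrt\gamma\,a_j$ and
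$$H=\sum_{j,l}t_{jl}a_j^\dagger a_l+\Omega^{-1}\sum_jg_ja_j^{\dagger2}a_j^2+\Omega^{1/2}\sum_j(F_ja_j^\dagger+\bar F_ja_j),$$
with $(t_{jl})$ Hermitian and $g_j$ real. For $n=1$ it is the standard model of optical bistability [5].

As in [18], we represent the solutions of (1.1) by the linear stochastic Schrödinger equation
$$X_t(x)=x+\int_0^tGX_s(x)\,ds+\sum_k\int_0^tL_kX_s(x)\,dW^k_s, \tag{1.2}$$
where the $W^k$ are independent real Wiener processes.

### 1.2. The mean-field equation and its barrier

Write $z=(q,p)\in\mathbb R^{2n}$ and $\omega(q,p)=(p,-q)$. Substituting $\alpha_j=(q_j+ip_j)/\sqrt2$ and $\bar\alpha_j$ into $h$ and $\ell_k$ turns them into functions of $z$. The mean-field equation is
$$\dot z=b(z),\qquad b=\omega\Big(\nabla h+\sum_k\operatorname{Im}(\ell_k\nabla\bar\ell_k)\Big). \tag{1.3}$$
The *action* of a piecewise $C^1$ path is $\frac12\int|\dot z_t-b(z_t)|^2dt$. Let $V(x,y)$ be the infimum of the actions of the paths from $x$ to $y$, of any duration. This is the quasipotential of Freidlin and Wentzell [11]. We define the *barrier*
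$$\Delta=\sup_{x,y}\,\inf_z\,\big(V(x,z)+V(y,z)\big). \tag{1.4}$$
It measures the cost of bringing two classical trajectories together. It vanishes, for instance, if some equilibrium or limit cycle can be reached from every point at zero cost.

### 1.3. Principal objectives

Fagnola and Rebolledo [8] obtained stationary states from a Lyapunov condition, and Mora [18] showed that they can be chosen with finite energy. Our first objective is:

**(O1)** To prove uniqueness of the stationary state, and exponential convergence of the mean values of unbounded observables, for every confining model with photon loss.

Uniqueness is usually derived from irreducibility, which must be checked model by model [9]. Irreducibility can fail at zero temperature, since a driven damped linear mode relaxes to a pure state. Convergence for particular engineered reservoirs is proved in [1, 22].

The other objectives concern the dependence on $\Omega$.

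**(O2)** To prove that the relaxation time never exceeds $e^{K\Omega}$.

**(O3)** To show that the exponential growth rate of the relaxation time is comparable with $\Delta$.

Physicists expect classical multistability to cause exponentially slow relaxation. This expectation underlies the theories of quantum activation [6], first-order dissipative phase transitions [4] and cat qubits. For models with a hidden time-reversal symmetry, explicit exponents have been predicted in [3, 19, 20]. As noted in [3], dephasing already destroys that symmetry.

On the rigorous side, Liang and Robin [17] proved exponential suppression of bit flips for the two-photon cat qubit with photon loss. The general comparisons between Lindblad and Fokker–Planck evolutions in [12, 14] have errors that are powers of $1/\Omega$, so they do not reach exponentially long times. To our knowledge, (O1)–(O3) have not been established for a general class of nonlinear models.

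### 1.4. Approach and technical ideas

For a diffusion, one bounds the relaxation time by steering two copies to the same point with Girsanov's theorem. This argument meets two obstacles here. At zero temperature the noise may be unable to move the state at all. Also, states located at the same point of phase space can be orthogonal.

We first show that photon loss destroys orthogonality at a controlled rate. Averaging (1.2) against exponential martingales, as in [15], produces the vectors $e^{tG\pm w\cdot a}f$, whose projections are dominated by multiples of the evolved state. At $t=0$, Moyal's identity gives a $w$ for which two such vectors overlap, but the cost $|w|^2/\gamma t$ of the average is then infinite. After truncation the overlap is holomorphic in $t$, and the two-constants theorem transfers the lower bound to a time of order one. Propagation of smallness plays a similar role in Burq's bound on resonance widths [2].

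To follow a path of small action, we then move an observable instead of the state. This observable is Gaussian, and its covariance solves a backward Riccati equation. Gaussians with adapted covariance were used, forward in time, in [14].

Finally, we turn overlap into contraction by combining a two-norm inequality in the style of [16] with the weighted norm of Hairer and Mattingly [13].

### 1.5. Outline

Section 2 states the hypotheses and constructs the evolution. Section 3 addresses (O1), and Section 4 addresses (O2) and (O3). Section 5 treats a quantum oscillator. The proofs are in Section 6.

### 1.6. Notation

Scalar products are linear in the second variable. We write $[x]=|x\rangle\langle x|$, and $\|\cdot\|_1$ for the trace norm. A *state* is a nonnegative operator of trace one. The spectral projection of $N$ on $[0,k]$ is $P_k$, and a vector in the range of some $P_k$ is called *finite*. The degree of $G$ is $\nu$.

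Set $\hbar=1/\Omega$, and define $\hat z=(\hat q,\hat p)$ by $\Omega^{-1/2}a=(\hat q+i\hat p)/\sqrt2$. The Weyl unitary $U_z$ satisfies $U_z^*\hat zU_z=\hat z+z$.

The letter $K$ denotes constants that may change from line to line. They depend only on $n$, on bounds for the number, degrees and coefficients of the polynomials, and on the constants in Hypothesis 1. They never depend on $\Omega$.

## 2. Regular solutions

A monomial is *balanced* if it contains equally many creation and annihilation operators.

**Hypothesis 1.** There are $\gamma>0$, $K_0\ge1$ and an integer $d\ge1$ such that:

- (H1.1) $L_j=\sqrt\gamma\,a_j$ for $j=1,\dots,n$.
- (H1.2) The unbalanced monomials of $h$ have degree at most $2d$. Each $\ell_k$ has degree at most $d$ or contains only balanced monomials.
- (H1.3) $z\cdot b(z)\le K_0-|z|^{2d}/K_0$ for all $z$.

Example 1 satisfies Hypothesis 1 with $d=1$, for all values of its parameters with $\gamma>0$. By (H1.3), every solution of (1.3) enters the ball $|z|\le2K_0$ and stays there.

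**Theorem 2.1.** *Under Hypothesis 1 there is $\theta_0\in[1/K,1]$ such that, as forms on the finite vectors,*
$$e^{-\theta N}\mathcal L(e^{2\theta N})e^{-\theta N}\le\theta\,(K\Omega-N/K),\qquad0\le\theta\le\theta_0. \tag{2.1}$$

*Proof.* Deferred to Section 6.1. ∎

Set $C=e^{\theta_0N}$. The operators $G,L_k$ are closable and $C$-bounded, and (2.1) gives $\mathcal L(C^2)\le K\Omega C^2$ on a core of $C^2$. Under these conditions, [7] and [18, Remark 6.1 and Theorems 4.1, 4.3–4.5] give the following facts.

For $x\in\mathcal D(C)$, equation (1.2) has a unique solution with $\mathbb E\|CX_t(x)\|^2$ locally bounded. The formula
$$\rho_t([x])=\mathbb E[X_t(x)]$$
extends to a positive trace-preserving semigroup on the trace class. It satisfies (1.1) for initial states with $\operatorname{tr}(C\varrho C)<\infty$, and it is the unique semigroup $C$-solution of (1.1).

From now on,
$$\Lambda=e^{\theta_0N/2},\qquad\|\sigma\|_\Lambda=\|\Lambda\sigma\Lambda\|_1 .$$

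## 3. Convergence to the stationary state

Our first main theorem needs no assumption on the dynamics of (1.3) beyond confinement.

**Theorem 3.1.** *Let Hypothesis 1 hold, and let $\Omega\ge1$. Then (1.1) has exactly one stationary state $\varrho_\infty$, and $\rho_t(\varrho)\to\varrho_\infty$ in trace norm for every state $\varrho$. Moreover, $\|\varrho_\infty\|_\Lambda\le e^{K\Omega}$ and*
$$\|\rho_t(\varrho)-\varrho_\infty\|_\Lambda\le e^{K\Omega}\,\|\varrho\|_\Lambda\,\exp\big(-t\,e^{-K\Omega}\big). \tag{3.1}$$

*Proof.* Deferred to Section 6.2. ∎

**Remark 3.1.** If $A$ is a polynomial in $a,a^\dagger$, then $\Lambda^{-1}A\Lambda^{-1}$ is bounded. Hence $\operatorname{tr}(A\rho_t(\varrho))$ converges exponentially fast whenever $\|\varrho\|_\Lambda<\infty$.

**Remark 3.2.** Condition (H1.1) cannot be dropped. With $H=0$ and the single operator $L=a^2-\alpha^2$, both coherent states $|\pm\alpha\rangle$ are stationary.

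## 4. Relaxation time and classical barrier

**Definition 4.1.** Fix $E\ge2K_0^2$. The *relaxation time* $T_\Omega$ is the least $t$ such that $\|\rho_t(\varrho)-\varrho_\infty\|_1\le1/2$ for all states with $\operatorname{tr}(N\varrho)\le E\Omega$.

**Theorem 4.1.** *Under Hypothesis 1, $T_\Omega\le Ee^{K\Omega}$ for all $\Omega\ge1$, and*
$$\limsup_{\Omega\to\infty}\Omega^{-1}\log T_\Omega\le K\Delta .$$

*Proof.* Deferred to Section 6.3. ∎

For the converse bound we use the standard finiteness condition of [11, Chapter 6]. It allows equilibria, limit cycles and transitive chaotic sets.

**Hypothesis 2.** The set of $\omega$-limit points of (1.3) is a union of $m_0$ sets, on each of which $V(x,y)=0$ for all $x,y$.

**Theorem 4.2.** *Let Hypothesis 1 hold.*

(i) *If Hypothesis 2 holds and $\Delta>0$, then $\displaystyle\liminf_{\Omega\to\infty}\Omega^{-1}\log T_\Omega\ge\frac{\Delta}{Km_0}$.*

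(ii) *If there are two disjoint bounded domains with smooth boundaries, along which $b$ points strictly inward, then $\displaystyle\liminf_{\Omega\to\infty}\Omega^{-1}\log T_\Omega>0$.*

*Proof.* Deferred to Section 6.4. ∎

Theorems 4.1 and 4.2 give the following dichotomy.

**Corollary 4.3.** *Assume Hypotheses 1 and 2. If $\Delta=0$, then $T_\Omega\le e^{o(\Omega)}$. If $\Delta>0$, then for all large $\Omega$,*
$$e^{\Delta\Omega/(Km_0)}\le T_\Omega\le e^{K\Delta\Omega}.$$

**Remark 4.1.** The constants are uniform in the coefficients. Hence, along a family of models with bounded $m_0$ that approaches a bifurcation, the quantum exponent vanishes to the same order as $\Delta$.

**Remark 4.2.** We do not prove that $\Omega^{-1}\log T_\Omega$ converges, nor do we identify it with an instanton action. The exponent is determined up to constant factors.

## 5. Quantum oscillator

We apply the results to the oscillator of [18, Section 6], written with the scale $\Omega$.

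**Example 2.** Let $n=1$ and
$$H=i\beta_1\Omega^{1/2}(a^\dagger-a)+\beta_2N+\beta_3\Omega^{-1}a^{\dagger2}a^2,$$
with real $\beta_j$. Let $L_1,\dots,L_6$ be
$$c_1a,\quad c_2a^\dagger,\quad c_3\Omega^{-1/2}N,\quad c_4\Omega^{-1/2}a^2,\quad c_5\Omega^{-1/2}a^{\dagger2},\quad c_6\Omega^{-3/2}N^2 .$$
Assume that $c_1>|c_2|$, and that $|c_4|>|c_5|$ or $c_4=c_5=0$. Set
$$\kappa=\tfrac12(c_1^2-|c_2|^2)+i\beta_2,\qquad\chi=|c_4|^2-|c_5|^2+2i\beta_3 .$$

**Theorem 5.1.** *Theorem 3.1 applies to Example 2. If the equation $x|\kappa+\chi x|^2=\beta_1^2$ has exactly one nonnegative root, then $T_\Omega\le e^{o(\Omega)}$. If it has three distinct nonnegative roots, then $e^{c\Omega}\le T_\Omega\le e^{K\Omega}$ for some $c>0$ and all large $\Omega$.*

*Proof.* Deferred to Section 6.5. ∎

## 6. Proofs

### 6.1. Proof of Theorem 2.1

We first set up a symbol calculus that will also be used later. See [10] for the Weyl quantization.

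Call a real symmetric matrix $\Sigma$ *admissible* if $\Sigma+\frac i2\omega\ge0$. Let $\operatorname{Op}_\Sigma(f)$ be the Weyl quantization of the convolution of $f$ with the centered normal law of covariance $\hbar\Sigma$. This operator is an integral of displaced Gaussian states with weight $f$. Hence $\operatorname{Op}_\Sigma$ is positive and unital, and each state defines a probability measure by
$$\int f\,d\mu^\varrho_\Sigma=\operatorname{tr}(\varrho\operatorname{Op}_\Sigma f).$$
The choice $\Sigma=I/2$ gives the anti-Wick quantization.

Left and right multiplication by $\hat z$ act on the symbol $f$ as $z-\hbar\Sigma\nabla\pm\frac{i\hbar}2\omega\nabla$. Since $\mathcal L(I)=0$, it follows that
$$\mathcal L(\operatorname{Op}_\Sigma f)=\operatorname{Op}_\Sigma(\mathcal A_\Sigma f),\qquad\hbar\mathcal A_\Sigma=\sum_{1\le|\beta|\le K}c_\beta(z,\Sigma,\hbar)(\hbar\partial)^\beta, \tag{6.1}$$
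where the $c_\beta$ are real polynomials. With $z_\pm=z-\Sigma\xi\pm\frac i2\omega\xi$, the principal symbol $\sum c_\beta(z,\Sigma,0)\xi^\beta$ equals
$$ih(z_+)-ih(z_-)+\sum_k\Big(\bar\ell_k(z_+)\ell_k(z_-)-\tfrac12(\bar\ell_k\ell_k)(z_+)-\tfrac12(\bar\ell_k\ell_k)(z_-)\Big).$$
Its Taylor expansion at $\xi=0$ is
$$b\cdot\xi+\tfrac12\,\xi\cdot(D-J\Sigma-\Sigma J^T)\xi+O(|\xi|^3). \tag{6.2}$$
Here $J=b'$, $D=\omega(\operatorname{Re}S)\omega^T$ and $S=\sum_k\nabla\bar\ell_k\nabla\ell_k^T$.

By (1.3), $J$ is $\omega$ times the sum of $\operatorname{Im}S$ and a real symmetric matrix. Therefore
$$D+\tfrac i2(J\omega+\omega J^T)=\omega\bar S\omega^T\ge\tfrac\gamma2(I-i\omega). \tag{6.3}$$
The inequality follows by keeping only the terms given by (H1.1).

*Proof of Theorem 2.1.* Conjugation by $e^{\theta N}$ multiplies a monomial by $e^{j\theta}$, where $j$ is its excess of creation operators. The balanced monomials of $H$ and the balanced $L_k$ do not contribute to the left side of (2.1).

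By (H1.2), the anti-Wick symbol of this left side, divided by $\Omega$, is a polynomial of degree at most $2d$. Its coefficients are smooth in $\theta$, uniformly in $\Omega$, and vanish at $\theta=0$. Its derivative at $\theta=0$ is the symbol of $2\hbar\mathcal L(N)$, which is $2z\cdot b(z)$ plus terms of degree at most $2d-2$. The symbol is therefore bounded above by
$$\theta\big(2z\cdot b+K(1+|z|^{2d-2})+K\theta(1+|z|^{2d})\big).$$
For small $\theta$, (H1.3) bounds this by $\theta(K-|z|^2/K)$. Anti-Wick quantization gives (2.1). ∎

### 6.2. Proof of Theorem 3.1

For nonnegative trace-class operators, define the *overlap*
$$\operatorname{ov}(\sigma,\sigma')=\min_{0\le A\le I}\operatorname{tr}\big(A\sigma+(I-A)\sigma'\big)=\tfrac12\big(\operatorname{tr}\sigma+\operatorname{tr}\sigma'-\|\sigma-\sigma'\|_1\big).$$
It is continuous, jointly concave, homogeneous and increasing in each argument. It does not decrease when $\rho_t$ is applied to both arguments.

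The minimum is attained at a projection $A$, and $|\langle x,y\rangle|\le\|Ax\|+\|(I-A)y\|$ for vectors of norm at most one. Hence, for states,
$$\varrho\ge[x],\ \ \varrho'\ge[y]\quad\Longrightarrow\quad\operatorname{ov}(\varrho,\varrho')\ge\tfrac12|\langle x,y\rangle|^2. \tag{6.4}$$

The next lemma supplies such vectors.

**Lemma 6.1.** *Let $x\in\mathcal D(C)$, and let $u=(u_k)$ be a continuous deterministic complex function of time. The equation*
$$\dot\psi_s=\Big(G+\sum_ku_k(s)L_k-\tfrac12|u(s)|^2\Big)\psi_s,\qquad\psi_0=x,$$
*has a solution such that $\|C\psi_s\|$ is locally bounded and $[\psi_s]\le\rho_s([x])$.*

*Proof.* Let
$$\mathcal E_s=\exp\sum_k\Big(\int_0^su_k\,dW^k-\frac12\int_0^su_k^2\,dr\Big).$$
Then $\mathbb E|\mathcal E_s|^2=\exp\int_0^s|u|^2$. Put
$$\psi_s=e^{-\frac12\int_0^s|u|^2}\,\mathbb E\big(\mathcal E_sX_s(x)\big).$$
Itô's formula for $\mathcal E_s\langle y,X_s(x)\rangle$ gives the equation. The stochastic integrals have mean zero, because the suprema of both factors over bounded intervals are square integrable. The other two assertions follow from the Cauchy–Schwarz inequality. ∎

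We use Lemma 6.1 in two frames.

- In the *fixed frame*, $z_s=0$ and $u^0=0$. We set $\bar m=\infty$ and $m=\Omega$.
- In the *moving frame*, $z_s$ solves (1.3) with $|z_0|\le r_0$, and $u^0_k(s)=\Omega^{1/2}\overline{\ell_k(z_s)}$. We set $\bar m=\Omega$ and let $m\ge1$ be arbitrary.

The radius $r_0\le K$ will be chosen in Section 6.3, using only Theorem 2.1 and (H1.3). Write $\bar N=\min(N,\bar m)$, and define
$$G_s=U_{z_s}^*\Big(G+\sum_ku_k^0L_k-\tfrac12|u^0|^2\Big)U_{z_s}-U_{z_s}^*\frac d{ds}U_{z_s}. \tag{6.5}$$
In the moving frame we drop the imaginary part of the constant term, which only affects phases.

Given $v\in\mathbb C^n$, add $v/\sqrt\gamma$ to the first $n$ components of $u^0$. If $U_{z_0}f\in\mathcal D(C)$, Lemma 6.1 gives a solution of
$$\dot f_s=(G_s+v\cdot a)f_s,\quad f_0=f,\qquad\text{with}\qquad e^{-|v|^2s/\gamma}\,[U_{z_s}f_s]\le\rho_s([U_{z_0}f]). \tag{6.6}$$
The bound on $\|C\psi_s\|$ justifies all the differentiations of weighted norms below.

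**Lemma 6.2.** *There are $s_0,\theta_1\in[1/K,1]$ such that, in either frame, the coefficients of $G_s$ are holomorphic for $|s|\le s_0$ and*
$$\|P_{Rm}G_s\|\le KmR^\nu\qquad(|s|\le s_0,\ 1\le R\le\bar m/m), \tag{6.7}$$
$$\operatorname{Re}\big(e^{\theta\bar N}G_se^{-\theta\bar N}\big)\le Km-\tfrac\gamma4(N-\bar N)\qquad(s\ge0,\ 0\le\theta\le\theta_1). \tag{6.8}$$
*In the moving frame, the right side of (6.8) can be replaced by $1-\gamma N/4$.*

*Proof.* In the fixed frame, (6.7) is immediate, and (6.8) follows from (2.1) with $\theta_1\le\theta_0/2$.

Consider the moving frame. The coefficients of $G_s$ are polynomials in $z_s$, which is holomorphic in a fixed disc. The coefficient of a monomial of degree $j$ in $a,a^\dagger$ is $O(\Omega^{1-j/2})$.

For $j\le1$ it is in fact $O(1)$. Indeed, the leading symbol of the bracket in (6.5) is
$$\Omega\Big(-ih-\tfrac12\sum_k|\ell_k-\ell_k(z_s)|^2+i\sum_k\operatorname{Im}\big(\overline{\ell_k(z_s)}\,\ell_k\big)\Big).$$
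Its value at $z_s$ is imaginary. Its gradient there is $-i\Omega\,\omega^{-1}b(z_s)$, and the last term of (6.5) cancels this because $\dot z_s=b(z_s)$.

Write $G_s=\sum_{|j|\le\nu}G_s^{(j)}$, where $G_s^{(j)}$ shifts $N$ by $j$. The preceding bounds give
$$\big\|G_s^{(j)}|_{\ker(N-k)}\big\|\le K(k+1)\qquad\text{for }k\le\Omega+\nu, \tag{6.9}$$
and (6.7) follows. For real $s$ we have
$$G_s+G_s^*=-\sum_kU_{z_s}^*(L_k-\bar u^0_k)^*(L_k-\bar u^0_k)U_{z_s}\le-\gamma N.$$
The difference $e^{\theta\bar N}G_se^{-\theta\bar N}-G_s$ vanishes on $\{N>\Omega+\nu\}$. By (6.9), its form is bounded by $K\theta(N+1)$. Taking $\theta_1$ small gives the bound $1-\gamma N/4$. ∎

We now come to the key estimate.

**Lemma 6.3.** *Fix $0<\vartheta\le\theta_1$ and $K_1\ge1$. There is a constant $K_2$ with the following property in either frame. Suppose that $K_2m\le\bar m$, and that $f,g$ are unit vectors with $U_{z_0}f,U_{z_0}g\in\mathcal D(C)$ and*
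$$\|e^{\vartheta\bar N}f\|,\ \|e^{\vartheta\bar N}g\|\le e^{K_1m}.$$
*Then*
$$\operatorname{ov}\big(\rho_1([U_{z_0}f]),\rho_1([U_{z_0}g])\big)\ge e^{-K_2m}.$$

*Proof.* Let $R$ be a large constant, fixed at the end, and put $P=P_{Rm}$ and $t_0=s_0R^{-\nu}$. In this proof $K$ may depend on $\vartheta$ and $K_1$, but not on $R$. We assume that $\bar m/m$ is large in terms of $R$.

*Step 1: choice of the control.* For large $R$, the vectors $Pf,Pg$ have norm at least $1/2$. By Jensen's inequality, their mean values of $N$ are at most $Km$.

Let $\mathsf W(w)=\exp(\bar w\cdot a^\dagger-w\cdot a)$. Moyal's identity [10] states that
$$\int_{\mathbb C^n}|\langle x,\mathsf W(w)y\rangle|^2dw=\pi^n\|x\|^2\|y\|^2.$$
Together with $[a_j,\mathsf W(w)]=\bar w_j\mathsf W(w)$, it gives
$$\int|w|^2|\langle Pf,\mathsf W(w)Pg\rangle|^2dw\le Km.$$
So a fixed fraction of the total mass lies in a ball $|w|^2\le Km$. Hence there is $w$ with $|w|^2\le Km$ and
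$$\big|\langle e^{w\cdot a}Pf,e^{-w\cdot a}Pg\rangle\big|=e^{|w|^2/2}\,|\langle Pf,\mathsf W(w)Pg\rangle|\ge e^{-Km}. \tag{6.10}$$

*Step 2: tails.* Let $t\in[t_0/2,t_0]$. Take $v=w/t$ in (6.6), and write $f(\tau)=f_{t\tau}$ for $0\le\tau\le1$. Then
$$f'(\tau)=(tG_{t\tau}+w\cdot a)f(\tau).$$
Define $g(\tau)$ in the same way with $-w$.

Put $x=e^{\vartheta(1-\tau/2)\bar N}f(\tau)$. By (6.8),
$$\frac12\frac d{d\tau}\|x\|^2\le\Big\langle x,\Big(Km-\frac\vartheta2\bar N-\frac{\gamma t}4(N-\bar N)+|w|\sqrt{N+1}\Big)x\Big\rangle.$$
We have $\sqrt{N+1}\le1+\bar N^{1/2}+(N-\bar N)/\sqrt{\bar m}$. Also $|w|\le\gamma t\sqrt{\bar m}/4$, since $\bar m/m$ is large. Thus the right side is at most $Km\|x\|^2$. Consequently
$$\|f(\tau)\|\le e^{Km},\qquad\|(I-P)f(\tau)\|\le e^{(K-\vartheta R/2)m}, \tag{6.11}$$
and the same holds for $g$.

*Step 3: truncation.* For complex $|t|\le t_0$, let $\tilde f(t)$ be the value at $\tau=1$ of the solution of
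$$y'=P(tG_{t\tau}+w\cdot a)Py,\qquad y(0)=Pf.$$
Define $\tilde g(t)$ likewise with $-w$. By (6.7),
$$\|P(tG_{t\tau}\pm w\cdot a)\|\le K\sqrt R\,m.$$
Hence $F(t)=\langle\tilde f(\bar t),\tilde g(t)\rangle$ is holomorphic and bounded by $e^{K\sqrt Rm}$ on the disc $|t|\le t_0$. By (6.10), $|F(0)|\ge e^{-Km}$.

For $t\in[t_0/2,t_0]$, Duhamel's formula for $Pf(\tau)$ and $Pg(\tau)$, together with (6.11), gives
$$|\langle f(1),g(1)\rangle-F(t)|\le e^{(K\sqrt R-\vartheta R/2)m}. \tag{6.12}$$

*Step 4: interpolation.* Consider the disc $|t|<t_0$ slit along $[t_0/2,t_0]$. The harmonic measure of the slit seen from $0$ is an absolute constant $\eta>0$. The two-constants theorem [21, Section 4.3] gives
$$|F(0)|\le\Big(\max_{[t_0/2,t_0]}|F|\Big)^\eta\Big(\max_{|t|=t_0}|F|\Big)^{1-\eta}.$$
So $|F(t)|\ge e^{-K\sqrt Rm}$ for some $t\in[t_0/2,t_0]$.

Fix $R$ so large that the error (6.12) is at most half of this bound. By (6.4) and (6.6), the overlap at time $t$ is at least
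$$\tfrac18\exp\big(-2K\sqrt R\,m-2|w|^2/(\gamma t)\big)\ge e^{-K_2m}.$$
Since $t\le1$, the lemma follows. ∎

We next convert overlap into contraction. By (2.1), there is a number $B=e^{K\Omega}$ such that
$$\mathcal L(\Lambda^2)\le B-\Lambda^2.$$

**Lemma 6.4.** *Let $t\ge\log(256B)$ and $0<\varepsilon\le1$. Suppose that $\operatorname{ov}(\rho_t(\varrho),\rho_t(\varrho'))\ge\varepsilon$ for all states with $\operatorname{tr}(\Lambda\varrho),\operatorname{tr}(\Lambda\varrho')\le16B$. Then there is a stationary state with $\|\varrho_\infty\|_\Lambda\le B$, and every state satisfies*
$$\|\rho_s(\varrho)-\varrho_\infty\|_\Lambda\le KB^2\varepsilon^{-1}e^{-\varepsilon s/(4t)}\|\varrho\|_\Lambda,\qquad s\ge0. \tag{6.13}$$

*Proof.* Let $x$ be finite. Test (1.1) against $\Lambda^2P_k$ and let $k\to\infty$, using the bound on $\mathbb E\|CX_s(x)\|^2$. Gronwall's lemma gives
$$\mathbb E\|\Lambda X_s(x)\|^2\le\|Y_sx\|^2,\qquad Y_s=(e^{-s}\Lambda^2+B)^{1/2}.$$
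Since $\rho_s(|x\rangle\langle y|)=\mathbb E|X_s(x)\rangle\langle X_s(y)|$, we obtain
$$\|\rho_s(|x\rangle\langle y|)\|_\Lambda\le\|Y_sx\|\,\|Y_sy\|.$$
The singular value decomposition of $Y_s\sigma Y_s$ and a density argument now yield
$$\|\rho_s(\sigma)\|_\Lambda\le\|Y_s\sigma Y_s\|_1\le2B\|\sigma\|_\Lambda. \tag{6.14}$$

Let $Q$ be the spectral projection on $\{e^{-t}\Lambda^2\le B\}$. Then
$$\|Y_tQ\|,\ \|Y_t\Lambda^{-1}\|\le\sqrt{2B},\qquad\|Y_t\Lambda^{-1}(I-Q)\|\le\sqrt{2e^{-t}}.$$
Splitting $\sigma=Q\sigma Q+(I-Q)\sigma+Q\sigma(I-Q)$ in (6.14) gives
$$\|\rho_t(\sigma)\|_\Lambda\le2B\|\sigma\|_1+\tfrac14\|\sigma\|_\Lambda. \tag{6.15}$$

Let $\sigma\ne0$ be self-adjoint with trace zero, and set
$$\|\sigma\|_*=\|\sigma\|_1+\frac\varepsilon{4B}\|\sigma\|_\Lambda.$$
We distinguish two cases.

Suppose that $\|\sigma\|_\Lambda\le8B\|\sigma\|_1$. The polar decomposition gives
$$\operatorname{tr}(\Lambda|\sigma|)\le\|\sigma\Lambda\|_1\le\|\sigma\|_\Lambda.$$
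Hence the hypothesis applies to the normalized positive and negative parts of $\sigma$, and $\|\rho_t(\sigma)\|_1\le(1-\varepsilon)\|\sigma\|_1$. With (6.15), this gives $\|\rho_t(\sigma)\|_*\le(1-\varepsilon/2)\|\sigma\|_*$.

Suppose instead that $\|\sigma\|_\Lambda>8B\|\sigma\|_1$. Then (6.15) gives $\|\rho_t(\sigma)\|_\Lambda\le\frac12\|\sigma\|_\Lambda$, and so
$$\|\rho_t(\sigma)\|_*\le\Big(1-\frac\varepsilon2\Big)\|\sigma\|_1+\frac34\cdot\frac\varepsilon{4B}\|\sigma\|_\Lambda.$$

In both cases $\rho_t$ contracts $\|\cdot\|_*$ by the factor $1-\varepsilon/4$. It therefore has a unique fixed point $\varrho_\infty$ among the states of finite $\Lambda$-norm. By uniqueness, $\varrho_\infty$ is fixed by every $\rho_s$. Letting $s\to\infty$ in the first inequality of (6.14) gives $\|\varrho_\infty\|_\Lambda\le B$. Iteration and (6.14) give (6.13). ∎

*Proof of Theorem 3.1.* Suppose that $\operatorname{tr}(\Lambda\varrho)\le16B$, and write $\varrho=\sum p_i[f_i]$ with unit vectors $f_i$. The vectors with $\|\Lambda^{1/2}f_i\|^2\le32B$ have total weight at least $1/2$.

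Approximate them by finite vectors and apply Lemma 6.3 in the fixed frame, with $\vartheta=\min(\theta_1,\theta_0/4)$. By concavity, the hypothesis of Lemma 6.4 holds with $\varepsilon=e^{-K\Omega}$ and $t=\log(256B)$. This proves (3.1).

States of finite $\Lambda$-norm are dense among all states, and $\rho_t$ is a contraction in trace norm. Hence every state converges to $\varrho_\infty$, which is therefore the only stationary state. ∎

### 6.3. Proof of Theorem 4.1

We first localize Lemma 6.3. It suffices that the two vectors have small components near a common point.

**Lemma 6.5.** *Let $|z_0|\le r_0$ and $1\le m\le\Omega/K$. If $f,g$ are unit vectors with $\|P_mf\|,\|P_mg\|\ge e^{-m}$, then*
$$\operatorname{ov}\big(\rho_2([U_{z_0}f]),\rho_2([U_{z_0}g])\big)\ge e^{-Km}.$$

*Proof.* By density, and after enlarging $m$ slightly, we may assume that $U_{z_0}f,U_{z_0}g\in\mathcal D(C)$. Work in the moving frame, and let $f_s$ be given by (6.6) with $v=0$. Then $\|f_s\|\le1$.

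We first bound $\|f_s\|$ from below. Let $P=P_{Rm}$ with $Rm\le\Omega$, and solve
$$\dot y_s=-PG_s^*Py_s,\qquad y_0=P_mf/\|P_mf\|.$$
By (6.9), for $0\le\theta\le1$ the form of $e^{\theta N}PG_s^*Pe^{-\theta N}$ is bounded by $K_3(N+1)$, where $K_3\ge1$ does not depend on $R$. Differentiating $\|e^{(1-K_3s)N}y_s\|^2$ gives
$$\|e^{N/2}y_s\|\le e^{2m}\qquad\text{for }s\le s_1:=1/(2K_3).$$
Moreover,
$$\Big|\frac d{ds}\langle y_s,f_s\rangle\Big|=|\langle(I-P)G_s^*y_s,f_s\rangle|\le KRm\,e^{2m-(Rm-\nu)/2}.$$
Fix $R$ so that this is at most $\frac12e^{-m}$. Then $|\langle y_{s_1},f_{s_1}\rangle|\ge\frac12e^{-m}$, and hence $\|f_{s_1}\|\ge e^{-4m}$.

Next, let $\vartheta=\min(\theta_1,\gamma s_1/4)$. Differentiating $\|e^{\vartheta(s/s_1)\bar N}f_s\|^2$ and using the last assertion of Lemma 6.2 gives $\|e^{\vartheta\bar N}f_{s_1}\|\le e$. The same estimates hold for $g$.

Lemma 6.3 now applies to the normalized vectors $f_{s_1},g_{s_1}$, with $K_1=5$, in the frame starting at $z_{s_1}$. By (6.6), normalization costs a factor of at most $e^{8m}$ in the overlap. Since $s_1+1\le2$, the proof is complete. ∎

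The following lemma replaces the Girsanov lower bound.

**Lemma 6.6.** *There are constants $M,c_0>0$ and $\tau\in(0,1)$ with the following property. Let $(z_t)_{0\le t\le T}$ be a piecewise $C^1$ path in the ball $|z|\le r_0$, with action $\mathcal S$. There is an admissible $\Sigma_0\le KI$, independent of $\Omega$, such that every state satisfies*
$$\operatorname{tr}\big(\rho_T(\varrho)\,U_{z_T}\tau^NU_{z_T}^*\big)\ge e^{-8\Omega\mathcal S/\gamma-KT}\int e^{-M\Omega|z-z_0|^2/2}\,d\mu^\varrho_{\Sigma_0}(z)-KT\Omega e^{-c_0\Omega}.$$

*Proof.* Evaluate $D$ and $J$ at $z_t$, and solve backward in time
$$-\dot\Sigma_t=D-J\Sigma_t-\Sigma_tJ^T-\tfrac\gamma4(I+\Sigma_t^2),\qquad\Sigma_T=I. \tag{6.16}$$
We claim that $Z_t=\Sigma_t+\frac i2\omega$ stays positive definite. Otherwise, at the first time it fails, $Z_t\ge0$ and $Z_te=0$ for a unit vector $e$. Then
$$\|\Sigma_te\|=\tfrac12,\qquad\langle e,-i\omega e\rangle=2\langle e,\Sigma_te\rangle\ge0.$$
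By (6.3),
$$-\langle e,\dot Z_te\rangle\ge\frac\gamma2-\frac\gamma4\Big(1+\frac14\Big)>0,$$
which is impossible. The quadratic term in (6.16) bounds the largest eigenvalue of $\Sigma_t$ by $K$. Thus $\Sigma_t$ exists on $[0,T]$, is admissible, and is bounded together with its derivative, independently of $T$.

Put
$$y=z-z_t,\qquad v_t=\dot z_t-b(z_t),\qquad f_t=e^{-M\Omega|y|^2/2},\qquad A_t=\operatorname{Op}_{\Sigma_t}(f_t).$$
By (6.1), $\dot A_t+\mathcal L(A_t)=\Omega\operatorname{Op}_{\Sigma_t}(p_tf_t)$, where $p_t$ is a polynomial in $y$.

To compute its leading part, take $\xi=-My$ in (6.2) and add $My\cdot\dot z_t+\frac12\xi\cdot\dot\Sigma_t\xi$. By (6.16), $\dot\Sigma_t+D-J\Sigma_t-\Sigma_tJ^T\ge\gamma/4$ at $y=0$. Hence, for $|y|\le1$,
$$p_t\ge-M|v_t||y|+\Big(\frac\gamma8M^2-KM\Big)|y|^2-K_M(|y|^3+\hbar),$$
where only $K_M$ depends on $M$.

Fix $M$ large and then $r>0$ small. For $|y|\le r$ we obtain
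$$p_t\ge-M|v_t||y|+\frac\gamma{16}M^2|y|^2-K\hbar\ge-\frac4\gamma|v_t|^2-K\hbar.$$
For $|y|>r$ we have
$$p_t\ge-\frac4\gamma|v_t|^2-K(1+|y|)^K,\qquad(1+|y|)^Kf_t\le Ke^{-c_0\Omega}.$$
The positivity of $\operatorname{Op}_{\Sigma_t}$ now gives
$$\dot A_t+\mathcal L(A_t)\ge-\Big(\frac{4\Omega}\gamma|v_t|^2+K\Big)A_t-K\Omega e^{-c_0\Omega}.$$
Apply Gronwall's lemma to $\operatorname{tr}(\rho_t(\varrho)A_t)$, first for regular states and then for all states by density.

Finally, the Weyl symbol of $A_T$ is a radial Gaussian of variance $\hbar(1+1/M)$. Thus $A_T=c\,U_{z_T}\tau^NU_{z_T}^*$, where $c\le1$ and $\tau\in(0,1)$ depend only on $M$ and $n$. ∎

*Proof of Theorem 4.1.* A state with $\operatorname{tr}(N\varrho)\le E\Omega$ lies within trace distance $1/5$ of a state supported in $\{N\le100E\Omega\}$. The latter has $\Lambda$-norm at most $e^{100E\Omega}$. So if the hypothesis of Lemma 6.4 holds with $\varepsilon\ge e^{-K\Omega}$, then
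$$T_\Omega\le KE\Omega\,t/\varepsilon. \tag{6.17}$$
The values of $t$ and $\varepsilon$ found in the proof of Theorem 3.1 give the first assertion. They also give the second when $\Delta\ge\delta_0$, for any fixed constant $\delta_0>0$. It remains to treat $\Delta<\delta\le\delta_0$, with $\delta_0\le1$ small.

By Jensen's inequality, states with $\operatorname{tr}(\Lambda\varrho)\le16B$ satisfy $\operatorname{tr}(N\varrho)\le K\Omega$. Hence there is $r_1\le K$ such that, for each fixed admissible $\Sigma$ and all large $\Omega$, the measure $\mu^\varrho_\Sigma$ gives mass at least $1/2$ to $\{|z|\le r_1\}$. By (H1.3), every path satisfies
$$\frac d{dt}|z_t|^2\le K-\frac{|z_t|^2}K+K|\dot z_t-b(z_t)|^2. \tag{6.18}$$
We choose $r_0\ge2K_0$ so that paths of action at most $1$ starting in $\{|z|\le r_1\}$ remain in $\{|z|\le r_0\}$.

Let $\mathcal N$ be a finite $\sqrt\delta$-net of $\{|z|\le r_1\}$. For $x,x'\in\mathcal N$ there are two paths from $x$ and $x'$ to a common point, with total action less than $\delta$.

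We can make their durations equal. Prolong both along the same solution of (1.3), for a long time $s$, and run the shorter one slightly more slowly. This adds only $O(1/s)$ to the action. By prolonging further along (1.3), we may use one duration $T$, independent of $\Omega$, for all pairs in $\mathcal N$.

Let $\varrho,\varrho'$ be as in Lemma 6.4. Fix $\Sigma^*=KI$ larger than all the matrices $\Sigma_0$ of Lemma 6.6. There are $x,x'\in\mathcal N$ whose $\sqrt\delta$-balls have mass at least $1/(2|\mathcal N|)$ under $\mu^\varrho_{\Sigma^*}$ and $\mu^{\varrho'}_{\Sigma^*}$, respectively.

The measure $\mu^\varrho_{\Sigma^*}$ is the convolution of $\mu^\varrho_{\Sigma_0}$ with a normal law of covariance $O(\hbar)$. So, for large $\Omega$, the $2\sqrt\delta$-ball about $x$ has $\mu^\varrho_{\Sigma_0}$-mass at least $1/(4|\mathcal N|)$. The same holds for $\varrho'$ and $x'$.

Let $z$ be the common endpoint of the two paths. If $\delta_0$ is small compared with $c_0$, Lemma 6.6 gives, for large $\Omega$,
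$$\operatorname{tr}\big(\rho_T(\varrho)\,U_z\tau^NU_z^*\big)\ge e^{-K\delta\Omega}.$$
Since $\tau^N\le P_m+\tau^m$, there is $m=K\delta\Omega$, with a larger constant, such that
$$\operatorname{tr}\big(\rho_T(\varrho)\,U_zP_mU_z^*\big)\ge2e^{-m}.$$
Write $\rho_T(\varrho)=\sum p_i[U_zf_i]$ with unit vectors $f_i$. The vectors with $\|P_mf_i\|^2\ge e^{-m}$ have total weight at least $e^{-m}$. The same is true for $\varrho'$.

Lemma 6.5 applies if $\delta_0$ is small. By concavity,
$$\operatorname{ov}\big(\rho_{T+2}(\varrho),\rho_{T+2}(\varrho')\big)\ge e^{-K\delta\Omega}.$$
Use (6.17) with $t=T+2+\log(256B)$. This gives $\limsup\Omega^{-1}\log T_\Omega\le K\delta$, and we let $\delta\downarrow\Delta$. ∎

### 6.4. Proof of Theorem 4.2

We first show that a strict classical subsolution traps the quantum state. Let $e_0$ be the vacuum, and write $\mu^x_t$ for the measure $\mu^\varrho_{I/2}$ of the state $\varrho=\rho_t([U_xe_0])$.

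**Lemma 6.7.** *Let $\Psi$ be smooth and constant outside a compact set, and let $\Psi(x)<\lambda_-<\lambda_+$. Suppose that the shell $\{\lambda_-\le\Psi\le\lambda_+\}$ lies in the ball of radius $r$, and that on this shell*
$$b\cdot\nabla\Psi+\tfrac12|\nabla\Psi|^2<0. \tag{6.19}$$
*There is $c>0$, depending on $r$ but not otherwise on $\Psi$, such that $\mu^x_t(\Psi\ge\lambda_+)\to0$ as $\Omega\to\infty$, uniformly for $t\le e^{c(\lambda_+-\lambda_-)\Omega}$.*

*Proof.* Let $\varsigma(u)=1/(1+e^{-u})$, so that $|\varsigma^{(k)}|\le K_k\varsigma'$ for $k\ge1$. For $0<\eta\le1$, put
$$f=\varsigma\Big(\eta\Omega\Big(\Psi-\frac{\lambda_-+\lambda_+}2\Big)\Big).$$
On the shell, (6.19) gives $|\nabla\Psi|\le2|b|$. By (6.1) and (6.2), on the shell we have
$$\hbar\mathcal A_{I/2}f\le\big(\eta\,b\cdot\nabla\Psi+K_r\eta^2|\nabla\Psi|^2+O(\hbar)\big)\varsigma'.$$
Fix $\eta\le1/(2K_r)$. By (6.19) and compactness, the right side is negative for large $\Omega$.

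Off the shell, $\varsigma'\le e^{-\eta(\lambda_+-\lambda_-)\Omega/2}$, and $\mathcal A_{I/2}f$ vanishes outside a fixed compact set. Therefore
$$\int f\,d\mu^x_t\le\int f\,d\mu^x_0+t\,O\big(\Omega e^{-\eta(\lambda_+-\lambda_-)\Omega/2}\big).$$
The first term tends to zero because $\mu_0^x$ concentrates at $x$. Since $f\ge1/2$ on $\{\Psi\ge\lambda_+\}$, we may take $c=\eta/4$. ∎

*Proof of Theorem 4.2.* It suffices to apply Lemma 6.7 at two points $x,y$ of the ball $|z|\le2K_0$, with disjoint sets $\{\Psi<\lambda_+\}$. Indeed, both initial states satisfy the energy bound of Definition 4.1. Throughout the time interval given by the lemma, the trace distance of the evolved states tends to $2$. Hence they cannot both be within $1/2$ of $\varrho_\infty$.

For (ii), each domain is forward invariant, so it contains a point of that ball. Choose a smooth function that is negative inside the domain, positive outside its closure, equal to the signed distance near its boundary, and constant outside a compact set. A small multiple of it satisfies (6.19) with $\lambda_+=0$ and $\lambda_-$ close to $0$.

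For (i), we regularize the quasipotential in the usual way. Fix $0<\delta<\Delta$, and choose $x,y$ with
$$\inf_z\big(V(x,z)+V(y,z)\big)>\delta.$$
Moving $x$ and $y$ forward along (1.3) does not decrease this infimum, so we may assume that $|x|,|y|\le2K_0$. In particular $\Delta\le K$. The sets $\{V(x,\cdot)<\delta/2\}$ and $\{V(y,\cdot)<\delta/2\}$ are disjoint, and by (6.18) they lie in a ball of radius $K$. We construct $\Psi$ for $x$; the construction for $y$ is the same.

Let $Y=\min(V(x,\cdot),\delta/2)$. This function is Lipschitz and nonincreasing along (1.3). At a point of differentiability,
$$v\cdot\nabla Y\le\tfrac12|v-b|^2\qquad\text{for all }v.$$
Taking $v=b+\nabla Y$ gives $b\cdot\nabla Y+\frac12|\nabla Y|^2\le0$ almost everywhere.

By Hypothesis 2, $Y$ takes at most $m_0$ values on the $\omega$-limit points. Hence $(0,\delta/2)$ contains an open interval $\mathcal I$ of length $\delta/(2m_0+2)$ free of these values. Let $\mathcal I_1\subset\mathcal I_2$ be the concentric closed intervals of lengths $|\mathcal I|/2$ and $3|\mathcal I|/4$.

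Denote the flow of (1.3) by $\varphi_t$. Along every solution starting in the compact set $Y^{-1}(\mathcal I_2)$, the function $Y$ eventually falls below $\mathcal I_2$. By compactness, this happens within a uniform time $T$.

Choose a smooth $\beta$ equal to $1$ on $Y^{-1}(\mathcal I_1)$ and vanishing outside $Y^{-1}(\mathcal I_2)$. Let $\psi$ be smooth, compactly supported, and equal to $\int_0^T\beta\circ\varphi_t\,dt$ near $Y^{-1}(\mathcal I_2)$. Then $b\cdot\nabla\psi=-1$ on $Y^{-1}(\mathcal I_1)$.

Let $Y_\epsilon$ be a mollification of $Y$ at scale $\epsilon$. By Jensen's inequality,
$$b\cdot\nabla Y_\epsilon+\tfrac12|\nabla Y_\epsilon|^2\le O(\epsilon).$$
Put $\Psi=\frac12Y_\epsilon+\epsilon'\psi$. By convexity, on $Y^{-1}(\mathcal I_1)$,
$$b\cdot\nabla\Psi+\tfrac12|\nabla\Psi|^2\le O(\epsilon)-\epsilon'+\epsilon'^2|\nabla\psi|^2.$$
This is negative if we choose first $\epsilon'$ and then $\epsilon$ small.

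Let $[2\lambda_-,2\lambda_+]$ be the middle half of $\mathcal I_1$. Since $\Psi$ is uniformly close to $Y/2$, we have
$$\Psi(x)<\lambda_-,\qquad\{\lambda_-\le\Psi\le\lambda_+\}\subset Y^{-1}(\mathcal I_1),\qquad\{\Psi<\lambda_+\}\subset\{Y<\delta/2\}.$$
Moreover $\lambda_+-\lambda_-=\delta/(16m_0+16)$. Lemma 6.7 gives $\liminf\Omega^{-1}\log T_\Omega\ge\delta/(Km_0)$, and we let $\delta\uparrow\Delta$. ∎

### 6.5. Proof of Theorem 5.1

In the complex coordinate $\alpha$, equation (1.3) reads
$$\dot\alpha=\beta_1-\kappa\alpha-\chi|\alpha|^2\alpha.$$
The operators $L_3$ and $L_6$ are balanced. Hypothesis 1 holds with $d=2$ if $|c_4|>|c_5|$, and with $d=1$ if $c_4=c_5=0$.

The equilibria are $\alpha=\beta_1/(\kappa+\chi x)$, where $x=|\alpha|^2$ solves
$$p(x):=x|\kappa+\chi x|^2=\beta_1^2.$$
The Jacobian determinant at an equilibrium is $p'(x)$. The divergence of the vector field is $-2\operatorname{Re}\kappa-4|\alpha|^2\operatorname{Re}\chi<0$, so there are no periodic orbits.

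If there is one equilibrium, the Poincaré–Bendixson theorem shows that it belongs to every $\omega$-limit set. Thus $\Delta=0$, and Theorem 4.1 applies.

If there are three distinct roots, then $p'>0$ at the outer two, and the corresponding equilibria are sinks. Small ellipses around them satisfy the hypothesis of Theorem 4.2(ii). Together with Theorem 4.1, this completes the proof. ∎
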